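\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{corollaryAlph}[theoremAlph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the generalized Perelman gluing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reiser and Wraith showed that Perelman's gluing theorem holds for all positive intermediate Ricci curvatures and for $k$-positive Ricci curvature. We give a short proof of their theorem. Near the seam the glued metric has the form $m-|t|A$ with $m$ and $A$ smooth, and we smooth it by replacing $|t|$ with a smooth convex function. A single compactness argument, together with the Gauss equation, then verifies all of the curvature conditions.
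\end{abstract}

\section{Introduction}\label{intro}

The subject of this note is the gluing of manifolds with positive \emph{intermediate curvatures}. A symmetric bilinear form on a Euclidean space is called \emph{$k$-positive} if its trace on every $k$-dimensional subspace is positive, or equivalently, if any $k$ of its eigenvalues have positive sum. Allowing the value zero gives the notion of a \emph{$k$-non-negative} form.

\begin{definition}\label{curvatures}
Consider a Riemannian manifold of dimension $n\ge2$ with sectional curvature $K$.
\begin{enumerate}
\item For $1\le k\le n-1$, the condition $Ric_k>0$ (\emph{positive $k^{th}$-intermediate Ricci curvature}) requires that $\sum_{j=2}^{k+1}K(e^1,e^j)>0$ whenever $e^1,\dots,e^{k+1}$ are orthonormal.
\item For $1\le k\le n$, the condition $scal_k>0$ (\emph{$k$-positive Ricci curvature}) requires that the Ricci tensor be $k$-positive at each point.
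\end{enumerate}
\end{definition}

Thus $Ric_1>0$ is positive sectional curvature, both $Ric_{n-1}>0$ and $scal_1>0$ are positive Ricci curvature, and $scal_n>0$ is positive scalar curvature.

Perelman \cite{Pe} found that two manifolds of positive Ricci curvature can be glued along isometric boundaries, keeping the Ricci curvature positive, if their second fundamental forms have positive definite sum. Reiser and Wraith \cite{RW} extended this to all the conditions in Definition \ref{curvatures}. Our aim is to give a simpler proof of their result.

We use the convention $\II(u,v)=\langle\nabla_u\nu,v\rangle$, where $\nu$ is the outward unit normal, so that a Euclidean ball has $\II>0$.

\begin{theoremAlph}[{Reiser--Wraith \cite[Theorem A]{RW}}]\label{main}
Let $(M_1^n,h_1)$ and $(M_2^n,h_2)$ be Riemannian manifolds with compact boundaries, let $\phi\colon\partial M_1\to\partial M_2$ be an isometry, and put $\II=\II_{\partial M_1}+\phi^*\II_{\partial M_2}$. Assume one of the following.
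\begin{enumerate}
\item Both metrics have $Ric_k>0$, where $1\le k\le n-1$, and $\II$ is positive semi-definite.
\item Both metrics have $scal_k>0$, where $1\le k\le n$, and $\II$ is $\ell$-non-negative, where $\ell=k$ for $k\le n-2$ and $\ell=\max\{k-1,1\}$ for $k=n-1,n$.
\end{enumerate}
Then for every neighbourhood $U$ of the glued boundary there is a smooth metric on $M_1\cup_\phi M_2$ which satisfies the same curvature condition and equals $h_1\cup_\phi h_2$ outside $U$.
\end{theoremAlph}

The maximum in (ii) only matters for $(n,k)=(2,1)$, where it gives the hypothesis of Perelman's theorem in place of an empty one. Some hypothesis is needed there, since the double of an equatorial band in the round $S^2$ is a torus.

Special cases and variants of Theorem \ref{main} are due to Gromov--Lawson \cite{GL}, Miao \cite{Mi} and B\"ar--Hanke \cite{BH} for scalar curvature, to Kosovskii \cite{Ko} for sectional curvature, and to Schlichting \cite{S} and Chow \cite{Ch} for the curvature operator and related conditions. The proof in \cite{RW} starts, like Perelman's (see \cite{BWW}), with a cubic interpolation of class $C^1$. It estimates the tangential, normal and mixed curvatures, combines them according to the angle between a plane and the seam, and then mollifies. Liu--Liu--Yau \cite{LLY} adapt this scheme to strongly positive curvature. Frerichs \cite{Fr} has recently obtained a much more general theorem, for curvature cones, non-compact boundaries and spaces of metrics, by combining the local flexibility lemma with a deformation of $1$-jets. For sectional curvature there are also direct proofs which mollify the metric \cite[Appendix A]{CDNZ} or its inverse \cite{DHZ}, \cite[Lemma 5.1]{CDZ}, and estimate the blocks of the resulting curvature tensor.

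The proof of Theorem \ref{main} given here rests on the observation that, in terms of the signed distance $t$ from the seam, the glued metric is $m-|t|A$ for \emph{smooth} tensors $m$ and $A$. It is therefore enough to smooth the function $|t|$. This produces in one step a $C^\infty$-metric which is unchanged away from the seam, with no intermediate $C^1$-metric and no mollification. Up to a small error, its curvature is that of a convex combination of $h_1$ and $h_2$ plus one explicit term. By compactness, we only have to examine the frames on which this term vanishes. In (ii) there are none, and in (i) they are tangent to the seam, where the Gauss equation applies. In particular, no mixed curvature is ever computed.

Several ingredients are taken from earlier work. Brendle--Marques--Neves \cite[Theorem 5]{BMN}, followed by Chow \cite{Ch}, also write the difference of two metrics as $t$ times a smooth tensor and interpolate with a function of $t$, in their case one involving a logarithmic cut-off. Smoothing $|t|$ as we do is the usual way to regularize the maximum of two functions, see \cite[Chapter I, \S5]{De}. The reduction to a strict boundary inequality is standard. The concavity in Lemma \ref{gauss} and the eigenvalue count in Lemma \ref{sign} are the ideas behind \cite[Propositions 2.4 and 2.10]{RW}, and are proved again below. What we add is the smoothing formula \eqref{smoothing}, the comparison in Lemma \ref{comparison}, and the compactness argument which replaces the remaining estimates.

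The construction also recovers \cite[Corollaries B and E]{RW}.

\begin{corollaryAlph}\label{kappa}
For any $\kappa\in\R$, Theorem \ref{main} is also true for the conditions $Ric_k>\kappa$ and $scal_k>\kappa$.
\end{corollaryAlph}

\begin{corollaryAlph}\label{doubling}
If two copies of $(M_1,h_1)$, with $\phi=\mathrm{id}$, satisfy (i) or (ii), then $M_1$ carries a metric with the same curvature condition and totally geodesic boundary.
\end{corollaryAlph}

Section \ref{proof} contains all the proofs. The metric is defined in Subsection \ref{construction}, Theorem \ref{main} is established in Subsection \ref{curvature}, and the corollaries are deduced in Subsection \ref{corollaries}.

\section{Proof of Theorem \ref{main}}\label{proof}

Use $\phi$ to identify both boundaries with one compact Riemannian manifold $(X,\gamma)$, and write $h=h_1\cup h_2$. The two normal exponential maps give a collar $N=X\times[-a,a]\subset U$, which as usual defines the smooth structure along $X=X\times\{0\}$. We have $h_1=dt^2+h_1(t)$ for $t\le0$ and $h_2=dt^2+h_2(t)$ for $t\ge0$. Extend both families $h_i(t)$ smoothly across $t=0$. After decreasing $a$, both $h_1$ and $h_2$ are metrics on all of $N$ and satisfy the curvature condition there.

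\subsection{The $C^\infty$-smoothing}\label{construction}

Since $h_1-h_2$ vanishes at $t=0$, the tensors
\[
m=\frac{h_1+h_2}{2},\qquad A=\frac{h_1-h_2}{2t}
\]
are smooth on $N$. They satisfy $A(\partial_t,\cdot)=0$ and
\[
h_1=m+tA,\qquad h_2=m-tA,\qquad h=m-|t|A .
\]
The outward normals of $M_1$ and $M_2$ are $\partial_t$ and $-\partial_t$, so on $TX$ at $t=0$ we have
\[
A=\tfrac12h_1'(0)-\tfrac12h_2'(0)=\II .
\]

We may assume that \emph{$\II$ is positive definite in case (i) and $\ell$-positive in case (ii)}. Indeed, take a smooth even function $\chi$ with compact support in $(-a,a)$ and $\chi(0)=1$. Keep $m$, and replace $A$ by $A+\eta\chi(t)\gamma$ with $\eta>0$. This adds $\eta\gamma$ to $\II$ and changes $h_1,h_2$ by $\pm\eta t\chi(t)\gamma$. The change is supported in $N$ and is $C^2$-small for small $\eta$, so the curvature condition persists. We fix such an $\eta$ and keep the same notation.

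Now choose a smooth even function $f\colon\R\to\R$ with
\[
f(t)=|t|\ \text{ for }|t|\ge1,\qquad f''(t)>0\ \text{ for }|t|<1 .
\]
(Integrate twice an even bump function of integral $2$ which is positive on $(-1,1)$ and zero elsewhere.) Note that $|f'|\le1$. For $0<\epsilon<a$ put $f_\epsilon(t)=\epsilon f(t/\epsilon)$, and define
\begin{equation}\label{smoothing}
g_\epsilon=m-f_\epsilon(t)A
\end{equation}
on $N$, and $g_\epsilon=h$ elsewhere. This tensor is smooth, equals $h$ outside $X\times(-\epsilon,\epsilon)$, and converges uniformly to $h$ as $\epsilon\to0$. Hence it is a Riemannian metric for small $\epsilon$, and it remains to check its curvature where $|t|\le\epsilon$.

\subsection{The curvature of the smoothed metric}\label{curvature}

Write $R_g(u,v)=g(R^g(u,v)v,u)$, which is the sectional curvature of $g$ when $u,v$ are $g$-orthonormal. For vectors $u,v$ at a point of $N$ set
\[
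w=dt(u)v-dt(v)u\in\ker dt,\qquad \alpha(u,v)=A(w,w).
\]
We compare $g_\epsilon$ with the metrics
\[
m_s=m-stA,\qquad s\in[-1,1].
\]
These run linearly from $m_{-1}=h_1$ to $m_1=h_2$, and they all equal $h$ at points of $X$.

\begin{lemma}\label{comparison}
At a point $(x,t_0)$ with $|t_0|\le\epsilon$, and with $s=f_\epsilon'(t_0)$, we have
\[
R_{g_\epsilon}(u,v)=R_{m_s}(u,v)+\tfrac12f_\epsilon''(t_0)\,\alpha(u,v)+O(\epsilon),
\]
uniformly in the point and for $u,v$ of bounded length.
\end{lemma}

\begin{proof}
Work in finitely many relatively compact product charts, and extend $u,v$ with constant coefficients. The coordinate expression for the curvature of a metric $g$ is
\[
R_g(u,v)=\partial_u\partial_v\,g(u,v)-\tfrac12\partial_u^2\,g(v,v)-\tfrac12\partial_v^2\,g(u,u)+Q,
\]
where $Q$ is a smooth function of $u$, $v$, $g$ and the first derivatives of $g$. Holding $s$ fixed, we have $g_\epsilon=m_s-\rho(t)A$ with $\rho(t)=f_\epsilon(t)-st$, and
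\[
\rho(t_0)=O(\epsilon),\qquad \rho'(t_0)=0,\qquad \rho''(t_0)=f_\epsilon''(t_0).
\]
So at the given point $g_\epsilon$ and $m_s$ agree to within $O(\epsilon)$, together with their first and second derivatives, apart from one extra term $-f_\epsilon''(t_0)A$ in $\partial_t^2g_\epsilon$. The contribution of this term to the curvature is
\[
\tfrac12f_\epsilon''(t_0)\bigl(-2\,dt(u)dt(v)A(u,v)+dt(u)^2A(v,v)+dt(v)^2A(u,u)\bigr)=\tfrac12f_\epsilon''(t_0)A(w,w).\qedhere
\]
\end{proof}

\begin{lemma}\label{gauss}
In case (i), if $u,v\in T_xX$, then $s\mapsto R_{m_s}(u,v)$ is concave.
\end{lemma}

\begin{proof}
Each $m_s$ induces $\gamma$ on $X$. The second fundamental form of $X$ with respect to $m_s$ and the unit normal $\partial_t$ is $B_s=\frac12(\partial_tm-sA)|_{TX}$. By the Gauss equation,
\[
R_{m_s}(u,v)=R_\gamma(u,v)-B_s(u,u)B_s(v,v)+B_s(u,v)^2 .
\]
This is a polynomial of degree at most two in $s$. The coefficient of $s^2$ is
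\[
-\tfrac14\bigl(A(u,u)A(v,v)-A(u,v)^2\bigr),
\]
which is non-positive by the Cauchy--Schwarz inequality.
\end{proof}

To treat both curvature conditions together, let
\[
I=\begin{cases}\{(1,j):2\le j\le k+1\}&\text{in case (i)},\\ \{(i,j):1\le i\le k,\ 1\le j\le n\}&\text{in case (ii)},\end{cases}
\]
and for a basis $E=(e^1,\dots,e^n)$ of a tangent space of $N$ put
\[
R_g(E)=\sum_{(i,j)\in I}R_g(e^i,e^j),\qquad \alpha(E)=\sum_{(i,j)\in I}\alpha(e^i,e^j).
\]
In either case, the curvature condition for $g$ says that $R_g(E)>0$ for all $g$-orthonormal $E$.

\begin{lemma}\label{sign}
In case (i), every basis $E$ at a point close enough to $X$ has $\alpha(E)\ge0$, with equality only if $e^1,\dots,e^{k+1}\in\ker dt$. In case (ii), every $h$-orthonormal basis $E$ at a point of $X$ has $\alpha(E)>0$.
\end{lemma}

\begin{proof}
(i) Near $X$ the form $A$ is positive definite on $\ker dt$. So $\alpha(e^1,e^j)\ge0$, and equality means that $dt(e^1)e^j-dt(e^j)e^1=0$. By linear independence, this forces $dt(e^1)=dt(e^j)=0$.

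(ii) The vector $\sum_jdt(e^j)e^j=\partial_t$ has unit length and lies in the kernel of $A$. Expanding $A(w,w)$ therefore gives
\[
\sum_{j=1}^n\alpha(u,e^j)=A(u,u)+(\tr A)\,dt(u)^2 ,
\]
and we must show that $\hat A=A+(\tr A)\,dt^2$ is $k$-positive. Its eigenvalues are $\tr A$ and the eigenvalues $a_1,\dots,a_{n-1}$ of $\II$. Any $\ell$ or more of the $a_i$ have positive sum, and $\ell\le\min\{k,n-1\}$. So we need only consider $\tr A+\sigma$, where $\sigma$ is a sum of $k-1$ of the $a_i$. If $k\ge n-1$, then $\tr A>0$ and $\sigma\ge0$. If $k\le n-2$, pick an $a_r$ that does not occur in $\sigma$. Then $\tr A-a_r$ and $\sigma+a_r$ each have at least $k=\ell$ terms, so both are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that $g_\epsilon$ satisfies the curvature condition for all small $\epsilon$. If not, there are $\epsilon_q\to0$, points $(x_q,\epsilon_q\tau_q)$ with $|\tau_q|\le1$, and $g_{\epsilon_q}$-orthonormal bases $E_q$ at these points, with $R_{g_{\epsilon_q}}(E_q)\le0$. Passing to a subsequence, we may assume that $\tau_q\to\tau$ and that $E_q$ converges to an $h$-orthonormal basis $E$ at a point of $X$. Put $s=f'(\tau)$. By Lemma \ref{comparison},
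\begin{equation}\label{limit}
R_{m_s}(E)+\frac{f''(\tau_q)}{2\epsilon_q}\,\alpha(E_q)\le o(1)\qquad\text{as }q\to\infty .
\end{equation}
By Lemma \ref{sign} and the continuity of $\alpha$, we have $\alpha(E_q)\ge0$ for large $q$. Hence
\begin{equation}\label{nonpositive}
R_{m_s}(E)\le0 .
\end{equation}
Since $m_{-1}=h_1$ and $m_1=h_2$ satisfy the curvature condition, it follows that $s\ne\pm1$. Therefore $|\tau|<1$ and $f''(\tau)>0$. The coefficient of $\alpha(E_q)$ in \eqref{limit} thus tends to infinity, which forces $\alpha(E)=0$.

In case (ii) this contradicts Lemma \ref{sign}. In case (i), the same lemma shows that $e^1,\dots,e^{k+1}$ are tangent to $X$. Lemma \ref{gauss} then gives
\[
R_{m_s}(E)\ge\min\{R_{h_1}(E),R_{h_2}(E)\}>0,
\]
contradicting \eqref{nonpositive}.
\end{proof}

\begin{remark}
In case (ii) the argument only needs $\II+(\tr\II)\,dt^2$ to be $k$-non-negative, since the perturbation by $\eta$ adds a positive definite form to it. This is the boundary condition of Frerichs \cite[Theorem B]{Fr}, who points out that for $k=n-1$ it is weaker than the one in Theorem \ref{main}.
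\end{remark}

\subsection{Proof of Corollaries \ref{kappa} and \ref{doubling}}\label{corollaries}

\begin{proof}[Proof of Corollary \ref{kappa}]
The condition now reads $R_g(E)>\kappa$, which is again open in the $C^2$-topology. Add $\kappa$ to the right-hand sides of \eqref{limit} and \eqref{nonpositive}, and argue as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{doubling}]
On the double of $M_1$, choose the extensions so that $h_2(t)=h_1(-t)$ for all $t\in[-a,a]$. Then $m$, $A$ and $f_\epsilon$ are even in $t$, so the involution exchanging the two halves is an isometry of $g_\epsilon$. Its fixed point set $X$ is totally geodesic, and we restrict $g_\epsilon$ to $M_1$.
\end{proof}

\begin{remark}
The application to observer moduli spaces in \cite{RW} uses a version of Theorem \ref{main}(i) for fibrewise metrics on compact fibre bundles \cite[Theorem 3.2]{RW}. The proof above covers it. One lets $X$ be the total space of the bundle of boundaries, takes the normal collars fibrewise, and reads all tensors and bases as vertical. Since $X$ is compact, a single $\eta$ and a single $\epsilon$ serve for all fibres, and \eqref{smoothing} is smooth on the total space.
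\end{remark}

\end{document}
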